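\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fra}{Fra\"{\i}ss\'{e}}

\begin{document}

\title[Good measures and Rokhlin properties: a short proof]{Good measures with rational values\\ and Rokhlin properties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
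We give a short proof of a theorem of Doucha, Kwietniak, Malicki and Niemiec. For a good measure on the Cantor space with rational values on clopen sets, the automorphism group has a dense conjugacy class if and only if it has a comeager one, and this happens exactly when the additive group generated by these values is a ring. We show directly that two generic automorphisms are conjugate. The argument consists of one construction with finite permutations and the Baire category theorem. It needs no \fra\ theory.
\end{abstract}

\maketitle

\section{Introduction}

We consider large conjugacy classes in the group $\Homeo(X,\mu)$ of homeomorphisms of the Cantor space $X=2^\NN$ that preserve a Borel probability measure $\mu$. Write $V_\mu=\{\mu(A): A\subseteq X\text{ clopen}\}$ for the \emph{clopen values set} of $\mu$. The measure is \emph{full} if every nonempty open set has positive measure. A full measure is \emph{good} if it satisfies the \emph{subset condition}: whenever $A,B$ are clopen and $\mu(A)<\mu(B)$, some clopen subset of $B$ has measure $\mu(A)$.

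Good measures were introduced by Akin \cite{Akin}, who found a comeager conjugacy class in $\Homeo(X,\mu)$ when $V_\mu+\ZZ$ is a vector space over $\QQ$. Kechris and Rosendal \cite{KR} showed that for the Haar measure on $2^\NN$ the group even has ample generics. Ibarluc\'{\i}a and Melleray \cite{IM} gave a criterion for a dense conjugacy class and a new proof of Akin's result. Doucha, Kwietniak, Malicki and Niemiec \cite{DKMN} then proved the two theorems below. The terms used in the first are defined in Section~\ref{sec:good}.

\begin{thmx}[{\cite[Theorem 3.4]{DKMN}}]\label{thm:A}
A full measure on $X$ is good if and only if it is both ultrahomogeneous and maximal.
\end{thmx}

\begin{thmx}[{\cite[Theorem 5.7]{DKMN}}]\label{thm:B}
For a good measure $\mu$ on $X$ with $V_\mu\subseteq\QQ$, these statements are equivalent:
\begin{enumerate}[\upshape(1)]
\item some conjugacy class of $\Homeo(X,\mu)$ is a dense $G_\delta$ set;
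\item some conjugacy class of $\Homeo(X,\mu)$ is comeager;
\item some conjugacy class of $\Homeo(X,\mu)$ is dense;
\item the set $V_\mu+\ZZ$ is a subring of $\RR$.
\end{enumerate}
\end{thmx}

Our aim is a short, self-contained proof of Theorem~\ref{thm:B}. Theorem~\ref{thm:A} is obtained on the way.

The substantial implication is (4)$\Rightarrow$(1). In \cite{DKMN} the measure is presented as a \fra\ limit, and automorphisms are encoded by a category of weighted matrices. These matrices are decomposed into cycles, cofinal amalgamation is characterized and then verified by rescaling, and the conjugacy class is produced by Rosendal's criterion \cite[Proposition 3.2]{BMT}. Niemiec \cite{Nie} develops this approach for more general measures. The proof for the Haar measure in \cite{KR} also passes through a general criterion, in terms of joint embedding and weak amalgamation (see also \cite{Iv,Tr}).

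We use no such criterion. Instead we apply the Baire category theorem to \emph{pairs} of automorphisms. For a generic pair, every conjugacy between their actions on partitions into cells of equal measure can be refined to an arbitrarily fine one. Starting from the partition $\{X\}$, we get a conjugacy between the automorphisms themselves. A single density statement, Lemma~\ref{lem:key}, thus replaces the verification of joint embedding and amalgamation, as well as the criteria that turn these properties into a conjugacy class. Cycle structure plays no role in this argument. The only results we quote are the Baire category theorem and Stone duality.

Several ingredients are borrowed. The two finite devices in Lemma~\ref{lem:key}, namely approximation by permutations of cells of equal measure and the relatively independent product over a partition, come from Kechris and Rosendal \cite{KR}, which is the earlier work closest to our proof. Lemma~\ref{lem:split} goes back to Akin \cite{Akin}. The `if' part of Theorem~\ref{thm:A} is proved as in \cite{DKMN}, and Proposition~\ref{prop:necessary} is a dynamical rendering of \cite[Lemma 5.4]{DKMN}. Our contribution is the direct argument with pairs in Section~\ref{sec:links}.

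Section~\ref{sec:prelim} contains two standard topological facts. In Section~\ref{sec:good} we draw the consequences of the subset condition that we need, and prove Theorem~\ref{thm:A}. Section~\ref{sec:links} produces the dense $G_\delta$ conjugacy class. In Section~\ref{sec:rokhlin} we complete the proof of Theorem~\ref{thm:B} and note that the same argument gives ample generics.

\subsection*{Notation and terminology}
We fix a compatible metric on $X$ and a full Borel probability measure $\mu$, and abbreviate $V=V_\mu$ and $G=\Homeo(X,\mu)$. As $0,1\in V\subseteq[0,1]$, we have $V=(V+\ZZ)\cap[0,1]$. A \emph{partition} is a finite partition of $X$ into nonempty clopen sets, called \emph{cells}. Its \emph{mesh} is the largest diameter of a cell. A partition is \emph{uniform} if all its cells have the same measure. The group $G$ is Polish, and the sets
\[
\{f'\in G: f'(d)=f(d)\text{ for all }d\in D\},\qquad D\text{ a partition},
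\]
form a basis of clopen neighbourhoods of $f\in G$. Statements (3) and (1) above are known as the \emph{Rokhlin property} and the \emph{strong Rokhlin property} of $G$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matchings}
A \emph{matching} is a bijection $\varphi\colon P\to Q$ between partitions such that $\mu(\varphi(A))=\mu(A)$ for all $A\in P$. There are only countably many matchings. The \emph{mesh} of $\varphi$ is the larger of the meshes of $P$ and $Q$. An element $h\in G$ \emph{realizes} $\varphi$ if $h(A)=\varphi(A)$ for all $A\in P$.

A matching $\psi\colon P'\to Q'$ \emph{refines} $\varphi$ if $P'$ refines $P$ and $\psi(A')\subseteq\varphi(A)$ whenever $A'\in P'$ is contained in $A\in P$. In this case $\varphi(A)$ is the union of these sets $\psi(A')$, and $\psi^{-1}$ refines $\varphi^{-1}$.

\begin{lemma}\label{lem:limit}
Let $\varphi_k\colon P_k\to Q_k$ $(k\ge 0)$ be matchings, each refining the previous one, whose meshes tend to $0$. Then some $h\in G$ realizes all of them.
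\end{lemma}

\begin{proof}
For all large $k$, a given clopen set is a union of cells of $P_k$, and also of cells of $Q_k$. Hence the maps $\varphi_k$, extended to unions of cells, fit together into a measure-preserving automorphism of the algebra of clopen sets. By Stone duality it has the form $C\mapsto h(C)$ for a homeomorphism $h$. A measure is determined by its values on clopen sets, so $h\in G$.
\end{proof}

\subsection{Sections}
The next fact is an easy case of the Kuratowski--Ulam theorem \cite[Theorem 8.41]{Ke}.

\begin{lemma}\label{lem:section}
Let $Y$ be a nonempty Polish space and $W$ a dense $G_\delta$ subset of $Y\times Y$. Then for some $y\in Y$ the section $W_y=\{z:(y,z)\in W\}$ is a dense $G_\delta$ subset of $Y$.
\end{lemma}

\begin{proof}
Write $W=\bigcap_i O_i$ with $O_i$ open and dense, and let $(B_j)$ be a countable basis of nonempty open subsets of $Y$. The projection of each $O_i\cap(Y\times B_j)$ to the first coordinate is open and dense. Take $y$ in all these projections. Then every $(O_i)_y$ is open and dense, and $W_y=\bigcap_i(O_i)_y$.
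\end{proof}

\section{Good measures and their partitions}\label{sec:good}

Following \cite{DKMN}, we call $\mu$ \emph{ultrahomogeneous} if every matching is realized by an element of $G$. We call it \emph{maximal} if $|v-v'|\in V$ for all $v,v'\in V$, and any finite list of positive elements of $V$ with sum $1$ is the list of measures of the cells of some partition.

\begin{lemma}\label{lem:split}
Let $\mu$ be good.
\begin{enumerate}[\upshape(a)]
\item If $v,v'\in V$, then $|v-v'|\in V$.
\item If $C$ is clopen and $\mu(C)=v_1+\dots+v_r$ with $0<v_i\in V$, then $C$ can be cut into clopen pieces of measures $v_1,\dots,v_r$.
\item Every matching is realized by an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), remove from a clopen set of the larger measure a clopen subset of the smaller measure. For (b), use the subset condition to remove pieces of measures $v_1,\dots,v_{r-1}$ in turn.

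For (c), let $\varphi\colon P\to Q$ be a matching and $\varepsilon>0$. Cut each $A\in P$ into clopen pieces of diameter less than $\varepsilon$, and use (b) to cut $\varphi(A)$ into pieces of the same measures. This gives a refinement of $\varphi$ whose domain has mesh less than $\varepsilon$. Doing the same to its inverse, we obtain a refinement of $\varphi$ of mesh less than $\varepsilon$. Now iterate with $\varepsilon\to0$ and apply Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:split}, a good measure is maximal and ultrahomogeneous. Conversely, let $\mu$ have these two properties, and let $A,B$ be clopen with $\mu(A)<\mu(B)$. We may assume $0<\mu(A)$ and $\mu(B)<1$, since otherwise $A\subseteq B$ by fullness. Maximality gives a partition $\{C_1,C_2,C_3\}$ with measures $\mu(A)$, $\mu(B)-\mu(A)$ and $1-\mu(B)$. Ultrahomogeneity gives $h\in G$ with $h(C_1\cup C_2)=B$. Then $h(C_1)$ is a clopen subset of $B$ of measure $\mu(A)$.
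\end{proof}

\begin{remark}
Akin's definition of a good measure also asks that $\mu$ be nonatomic. This is automatic \cite[Proposition 3.1]{DKMN}: the set $V$ has arbitrarily small positive elements $v$, and by (a) and (b) the space $X$ can be cut into cells of measure at most $v$.
\end{remark}

We now turn to rational values. Put $S=\{n\ge1: 1/n\in V\}$.

\begin{lemma}\label{lem:uniform}
Let $\mu$ be good with $V\subseteq\QQ$. Then every partition has a uniform refinement, and $V+\ZZ=\bigcup_{n\in S}\frac1n\ZZ$.
\end{lemma}

\begin{proof}
Write the measures of the cells as $a_1/n,\dots,a_r/n$, where $n$ is their least common denominator. Since $a_1+\dots+a_r=n$, we have $\gcd(a_1,\dots,a_r)=1$. Euclid's algorithm, performed by subtraction, and Lemma~\ref{lem:split}(a) give $1/n\in V$. By Lemma~\ref{lem:split}(b), the $i$-th cell can be cut into $a_i$ pieces of measure $1/n$.

In particular, each element of $V$ lies in $\frac1n\ZZ$ for some $n\in S$. Conversely, for $n\in S$, Lemma~\ref{lem:split}(b) gives a uniform partition with $n$ cells, so $\frac1n\ZZ\subseteq V+\ZZ$.
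\end{proof}

\section{Links and conjugacy classes}\label{sec:links}

Throughout this section $\mu$ is good and $V+\ZZ$ is a subring of $\QQ$.

\begin{definition}
A matching $\varphi\colon P\to Q$ \emph{links} $f\in G$ to $g\in G$ if $P$ is uniform and
\[
f(A)\in P\quad\text{and}\quad \varphi(f(A))=g(\varphi(A))\qquad\text{for all }A\in P.
\]
Let $L(\varphi)$ be the set of pairs $(f,g)$ such that $\varphi$ links $f$ to $g$.
\end{definition}

Membership in $L(\varphi)$ depends only on the images of the cells of $P$ under $f$ and of the cells of $Q$ under $g$. Thus $L(\varphi)$ is clopen in $G\times G$. The trivial matching $\{X\}\to\{X\}$ links every pair.

The next lemma says that a link can be refined after an arbitrarily small perturbation of the pair.

\begin{lemma}\label{lem:key}
Let $\varphi\colon P\to Q$ link $f$ to $g$, and let $D$ be a partition refining $P$ and $Q$. Then there are $f',g'\in G$ with
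\[
f'(d)=f(d)\quad\text{and}\quad g'(d)=g(d)\qquad\text{for all }d\in D,
\]
and a matching $\psi$ that refines $\varphi$, links $f'$ to $g'$, and has mesh at most that of $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:uniform}, there is a uniform partition $U$ refining $D$, $f(D)$ and $g(D)$. For $d\in D$, the sets $d$, $f(d)$ and $g(d)$ have the same measure, so they consist of equally many cells of $U$. Hence there are permutations $\alpha,\beta$ of $U$ such that
\begin{equation}\label{eq:approx}
\alpha(u)\subseteq f(d)\quad\text{and}\quad\beta(u)\subseteq g(d)\qquad\text{whenever }u\in U,\ u\subseteq d\in D.
\end{equation}
Consider the set
\[
Z=\{(u,w)\in U\times U: u\subseteq A\text{ and }w\subseteq\varphi(A)\text{ for some }A\in P\}.
\]
If $u\subseteq A$ and $w\subseteq\varphi(A)$, then $\alpha(u)\subseteq f(A)\in P$ and $\beta(w)\subseteq g(\varphi(A))=\varphi(f(A))$. So $\gamma(u,w)=(\alpha(u),\beta(w))$ defines a permutation $\gamma$ of $Z$.

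Let $n=|P|$ and $N=|U|$. Every cell of $P$ or $Q$ consists of $m=N/n$ cells of $U$. Therefore each cell of $U$ is the first coordinate of exactly $m$ elements of $Z$, and the second coordinate of exactly $m$ elements of $Z$. Since $1/N\in V$ and $V+\ZZ$ is a ring,
\[
\frac1{Nm}=n\cdot\frac1N\cdot\frac1N\in V.
\]
By Lemma~\ref{lem:split}(b) we can cut every cell of $U$ into $m$ pieces of equal measure. This gives a uniform partition $U'$, and we can label its cells by $Z$ in two ways: there are bijections $p,q\colon Z\to U'$ with
\begin{equation}\label{eq:labels}
p(u,w)\subseteq u\quad\text{and}\quad q(u,w)\subseteq w\qquad\text{for all }(u,w)\in Z.
\end{equation}

Every permutation of $U'$ is a matching. By Lemma~\ref{lem:split}(c), choose $f'$ realizing $p\gamma p^{-1}$ and $g'$ realizing $q\gamma q^{-1}$, and put $\psi=qp^{-1}$. Then $\psi$ links $f'$ to $g'$, and its mesh is at most that of $D$. It refines $\varphi$, because $p(u,w)\subseteq A\in P$ implies $u\subseteq A$, and hence $q(u,w)\subseteq w\subseteq\varphi(A)$.

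Finally, if $p(u,w)\subseteq d\in D$, then $u\subseteq d$, so \eqref{eq:labels} and \eqref{eq:approx} give
\[
f'(p(u,w))=p(\alpha(u),\beta(w))\subseteq\alpha(u)\subseteq f(d).
\]
Thus $f'(d)\subseteq f(d)$ for all $d\in D$. Equality holds because $f'(D)$ and $f(D)$ are partitions. The same argument with $q$ and $\beta$ gives $g'(d)=g(d)$.
\end{proof}

\begin{proposition}\label{prop:generic}
The group $G$ has a dense $G_\delta$ conjugacy class.
\end{proposition}

\begin{proof}
For a matching $\varphi$ and $k\ge1$, let
\[
O_{\varphi,k}=\bigl((G\times G)\setminus L(\varphi)\bigr)\cup\bigcup\{L(\psi):\psi\text{ refines }\varphi\text{ and has mesh}<1/k\}.
\]
This set is open, and it is dense by Lemma~\ref{lem:key}. So $W=\bigcap_{\varphi,k}O_{\varphi,k}$ is a dense $G_\delta$ subset of $G\times G$. It consists of the pairs for which every link is refined by links of arbitrarily small mesh.

Let $(f,g)\in W$. Starting from the trivial matching, choose matchings $\varphi_k\colon P_k\to Q_k$ linking $f$ to $g$, each refining the previous one, with meshes tending to $0$. By Lemma~\ref{lem:limit}, some $h\in G$ realizes all of them. For $A\in P_k$ we have
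\[
hf(A)=\varphi_k(f(A))=g(\varphi_k(A))=gh(A).
\]
These cells form a basis of $X$, so $hf=gh$. Thus $g$ is conjugate to $f$.

By Lemma~\ref{lem:section}, some section $W_f$ is a dense $G_\delta$ set, and we have just seen that it lies in the conjugacy class of $f$. It is in fact the whole class, because it is invariant under conjugation. Indeed, for $h\in G$ the map $\varphi\mapsto h\circ\varphi$ is a bijection from the links of $f$ to $g$ onto the links of $f$ to $hgh^{-1}$. It preserves refinement and, as $h$ is uniformly continuous, it preserves convergence of the mesh to $0$.
\end{proof}

\section{Rokhlin properties in the rational case}\label{sec:rokhlin}

\begin{proposition}\label{prop:necessary}
Let $\mu$ be good with $V\subseteq\QQ$. If some $f\in G$ has a dense conjugacy class, then $V+\ZZ$ is a ring.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:uniform}, it suffices to show that $mn\in S$ for all $m,n\in S$. Take a uniform partition with $n$ cells. The elements of $G$ that permute its cells cyclically form an open set, which is nonempty by Lemma~\ref{lem:split}(c). This set contains a conjugate of $f$, so $f$ itself cyclically permutes the cells of some partition $\{A_1,\dots,A_n\}$. Likewise, the stabilizer of a clopen set of measure $1/m$ is nonempty and open, so $f(B)=B$ for some clopen $B$ of measure $1/m$. Now $f$ cyclically permutes the sets $A_i\cap B$. Each of them therefore has measure $1/(mn)$, and $mn\in S$.
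\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is the Baire category theorem. Proposition~\ref{prop:necessary} gives (3)$\Rightarrow$(4), and Proposition~\ref{prop:generic} gives (4)$\Rightarrow$(1).
\end{proof}

The group $G$ has \emph{ample generics} if, for every $r\ge1$, its action on $G^r$ by simultaneous conjugation has a comeager orbit. For the Haar measure the following is due to Kechris and Rosendal \cite{KR}.

\begin{corollary}
Let $\mu$ be good with $V\subseteq\QQ$. Then $G$ has ample generics if and only if $V+\ZZ$ is a ring.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:B}. For sufficiency, say that $\varphi$ links $(f_1,\dots,f_r)$ to $(g_1,\dots,g_r)$ if it links each $f_i$ to $g_i$. In the proof of Lemma~\ref{lem:key}, choose $U$ to refine $D$ and all the partitions $f_i(D)$ and $g_i(D)$. The objects $Z$, $U'$, $p$, $q$ and $\psi$ are built from $U$ and $\varphi$ alone, so one $\psi$ serves for all $i$. The lemma therefore holds for tuples, and the proof of Proposition~\ref{prop:generic} applies with $G^r\times G^r$ in place of $G\times G$.
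\end{proof}

\end{document}
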